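# Saturation of the Localization Length and Loss of Self-Averaging in the de Moura-Lyra Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The localization length $\xi$ of the 1D de Moura-Lyra model, whose disorder has a power spectrum $\propto|q|^{-\alpha}$, has been reported to diverge as $(1-\alpha)^{-1}$. We prove that it stays finite as $\alpha\to1^-$, for every energy and every disorder strength $\sigma>0$, and we obtain its limit and first correction. We also prove a weak-disorder formula that is uniform in $1/2\le\alpha<1$. At the band center it reads $\xi^{-1}\simeq(\sigma^2/8)(1-\alpha+2e^{-2/\sigma^2})$, so the reported power law is an intermediate regime. The singularity at $\alpha=1$ lies instead in the statistics of the conductance $g$. At generic energies the variance of $\ln g$ grows as $L^{1+\alpha}$. At the band center, for $\alpha$ near 1, $g$ is not even log-normal. Finally, we find the limit law of $L^{-1}\ln g$ at fixed $(1-\alpha)\ln L$, which shows that the self-averaging length diverges exponentially.

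## I. Introduction

The typical conductance of a disordered chain of length $L$ decays as $e^{-2L/\xi}$, where $\gamma=1/\xi$ is the Lyapunov exponent [1]. For independent site energies, $\xi$ is finite and the log-conductance has Gaussian fluctuations of order $\sqrt L$. Long-range correlations can change this picture.

The best known example is the potential of de Moura and Lyra [2], who reported a mobility edge for $\alpha>2$. That claim was debated because the potential has no proper thermodynamic limit for $\alpha\ge1$ [3,4]. Santos Pires, Khan, Viana Parente Lopes and Lopes dos Santos [5] then examined the stationary range $\alpha<1$. From the Izrailev-Krokhin formula [6] and from simulations, they obtained $\xi=1/\gamma_{\rm IK}$, with

$$\gamma_{\rm IK}=\frac{(1-\alpha)\sigma^2}{8\sin^2k}\Big(\frac{\pi}{2k}\Big)^{\alpha},\qquad 2\cos k=|E|. \tag{1}$$

They concluded that all states delocalize at $\alpha=1$. Later numerical studies, up to 2026, support this conclusion [7,8]. However, Eq. (1) is the lowest order in $\sigma$ at fixed $\alpha$, and the rigorous derivations known to us require summable correlations [9]. It does not determine the limit $\alpha\to1^-$ at a given $\sigma$.

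In this paper we determine that limit and show that $\xi$ does not diverge. We prove Eq. (1) in the range where it holds, find the term that takes over outside it, and identify the length that does diverge. All results are analytical.

Several ingredients have precedents. Averages of the clean Lyapunov exponent appear for slowly varying deterministic potentials [10], and in a quasiclassical treatment of disorder with a long correlation radius [11]. Isolating one Gaussian mode is a known route to Wegner estimates [12]. Our phase expansion builds on Refs. [1,9]. Non-Gaussian limits are known for travel times in weak long-range media [13], whereas ours concern the decay of the conductance at arbitrary disorder.

Sect. II sets up the model. Sect. III treats $\alpha\to1^-$ at any disorder, and Sect. IV derives the uniform weak-disorder formula. Sect. V deals with conductance fluctuations, Sect. VI with finite-size scaling, and Sect. VII collects the conclusions.

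## II. Model and Disorder Statistics

### A. The Potential in the Thermodynamic Limit

We study $(H\psi)_n=V_n\psi_n-\psi_{n+1}-\psi_{n-1}$. The de Moura-Lyra potential is a Fourier sum on a ring, with amplitudes $\propto|q|^{-\alpha/2}$, independent uniform phases and variance $\sigma^2$. As in Ref. [5], samples are segments of the ring, whose size is sent to infinity first. For $0<\alpha<1$ no mode keeps a finite share of the variance. By Lindeberg's theorem, the limit is the centered Gaussian sequence with $\langle V_nV_{n+r}\rangle=\sigma^2C(r)$, where

$$C(r)=\int_{-\pi}^{\pi}\frac{dq}{2\pi}S(q)e^{iqr},\qquad S(q)=\delta\Big(\frac{\pi}{|q|}\Big)^{\alpha},\qquad \delta=1-\alpha .$$

We set $\epsilon=\sigma\sqrt\delta$. The notation $x\lesssim y$ means $|x|\le{\rm const}\cdot y$. Unless stated otherwise, constants may depend on upper bounds for $\sigma$ and $|E|$, but not on $\alpha$ or $\sigma$ themselves. We write $\|\cdot\|_p$ for moment norms over the disorder, $|\cdot|_2$ for the norm of a sequence, and $\nabla a_n=a_n-a_{n-1}$.

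Extending the integral to infinity and integrating the excess by parts twice gives, for $r\ge1$,

$$C(r)=b\,r^{-\delta}+O(\delta r^{-2}),\qquad b=\delta\pi^{-\delta}\int_0^\infty q^{\delta-1}\cos q\,dq>0, \tag{2}$$

with $b\to1$ as $\delta\to0$. We also write $C=1-\delta D$, with

$$D(r)=\int_0^\pi(1-\cos qr)\Big(\frac q\pi\Big)^{\delta}\frac{dq}q .$$

If $D_0$ is this integral at $\delta=0$, then

$$0\le D\le D_0\lesssim\min\{|r|,\ln(2+|r|)\},\qquad D_0-D\le\pi\delta|r|. \tag{3}$$

Let $M_L$ be the transfer matrix across $L$ sites, so that $\gamma(E)=\lim L^{-1}\langle\ln\|M_L\|\rangle$. The symmetry $V\to-V$, $\psi_n\to(-1)^n\psi_n$ makes $\gamma$ even. The clean exponent $\gamma_0(x)$ equals ${\rm arccosh}(|x|/2)$ for $|x|>2$ and vanishes otherwise.

### B. The Uniform Mode of a Segment

The cost of a shift $V\to V+h$ is the Cameron-Martin norm [14], $\|h\|_*^2=\int|\hat h|^2(\sigma^2S)^{-1}dq/2\pi$. From $|q|/\pi\le|1-e^{iq}|$ and the Hölder and Cauchy-Schwarz inequalities,

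$$\|h\|_*^2\le\epsilon^{-2}|h|_2^{2-\alpha}|\nabla h|_2^{\alpha},\qquad \Big|\sum a_nh_n\Big|\le\|h\|_*\Big\|\sum a_nV_n\Big\|_2. \tag{4}$$

Let $B$ be the linear combination of $V_1,\dots,V_\ell$ with $\langle BV_n\rangle=1$ for $1\le n\le\ell$. Taking for $h$ a trapezoid equal to 1 on these sites, with slopes $1/\ell$, we obtain

$$\|B\|_2\lesssim\ell^{\delta/2}/\epsilon. \tag{5}$$

A uniform shift by $t$ multiplies the density of $(V_1,\dots,V_\ell)$ by $\exp(tB-t^2\|B\|_2^2/2)$. For any function $\Phi$ of these variables, it follows that

$$\partial_t^i\langle\Phi(V+t)\rangle\big|_{t=0}=\langle\Phi\,{:}B^i{:}\rangle\lesssim(\ell^{\delta/2}/\epsilon)^i\|\Phi\|_2, \tag{6}$$

where colons denote Wick ordering and the constant depends on $i$.

### C. Finite-Size Effects on the Lyapunov Exponent

Let $\Delta_{a,a'}$ be the determinant of $H-E$ on the sites $a,\dots,a'$. Put $X_{a,a'}=\ln|\Delta_{a,a'}|$, $X_L=X_{1,L}$ and $\Lambda=\ln(2+1/\epsilon)$.

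Since $S\ge\delta$, the potential contains an independent white noise of variance $\epsilon^2$. If $y$ does not involve that noise at site $n$, then ${\rm Prob}(|V_n-y|<t)\le t/\epsilon$. The negative part of $\ln|V_n-y|$ therefore has mean-square size $\lesssim\Lambda$. This applies to

$$\rho_n=\Delta_{1,n}/\Delta_{1,n-1}=V_n-E-1/\rho_{n-1}.$$

The same recursion bounds the positive part of $\ln|\rho_n|$ by $\ln(1+|V_n-E|)$ plus the negative part of $\ln|\rho_{n-1}|$. Hence $\|\ln|\rho_n|\|_2\lesssim\Lambda$, and likewise for ratios obtained by removing the leftmost site.

Up to signs, the entries of $M_L$ are $\Delta_{1,L}$, $\Delta_{1,L-1}$, $\Delta_{2,L}$ and $\Delta_{2,L-1}$. Moreover,

$$\frac{\Delta_{1,L+L'}}{\Delta_{1,L}\Delta_{L+1,L+L'}}=\frac{\rho_L-1/\rho'}{\rho_L},\qquad\rho'=\frac{\Delta_{L+1,L+L'}}{\Delta_{L+2,L+L'}},$$

and $\rho_L-1/\rho'$ is again of the form $V_L-y$. Therefore

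$$\big\|\ln\|M_L\|-X_L\big\|_2+\big\|X_{1,L+L'}-X_{1,L}-X_{L+1,L+L'}\big\|_2\lesssim\Lambda. \tag{7}$$

Let $F_\ell(E)=\langle X_\ell\rangle$. Changing $E$ is a uniform shift, so Eqs. (6) and (7) bound the derivatives of $F_{2\ell}-2F_\ell$. Summing over the lengths $\ell,2\ell,4\ell,\dots$ gives

$$F_\ell^{(i)}(E)-\ell\gamma^{(i)}(E)\lesssim\Lambda\,(\ell^{\delta/2}/\epsilon)^i\qquad(i\delta\le1). \tag{8}$$

The function $\gamma(E)$ is in fact entire. To see this, let $H_\ell$ be the restriction of $H$ to the segment and $n_\ell(t)=\ell^{-1}\langle{\rm tr}\,e^{itH_\ell}\rangle$. Then

$$F_\ell(E)/\ell=\int_0^\infty\big[e^{-t}-{\rm Re}\,(e^{-iEt}n_\ell(t))\big]\,dt/t .$$

Expand $e^{itH_\ell}$ in the hopping. There are at most $2^N$ closed paths with $N$ hops from a given site. Each stays within $N+1$ consecutive sites and carries a phase $\sum t_jV_{x_j}$ with $\sum t_j=t$. Eq. (5) bounds the variance of this phase from below, so that, for some $c>0$,

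$$|n_\ell(t)|\le\sum_N\frac{(2t)^N}{N!}e^{-c\epsilon^2t^2(N+1)^{-\delta}}.$$

Splitting the sum at a large multiple of $t$ shows that it decays faster than any exponential, uniformly in $\ell$. Thus $F_\ell/\ell$ is entire and locally bounded uniformly in $\ell$, and its limit $\gamma$ is entire by Vitali's theorem. It is not constant, since it grows as $\ln|E|$.

## III. Localization Length Near $\alpha=1$ at Arbitrary Disorder

We now expand in $\delta$ instead of $\sigma$. Take $\delta$ small, $\ell=\lceil\delta^{-4}\rceil$ and $q_0=(\delta/\ell)^{3/2}$. For real $a_1,\dots,a_\ell$ and $|q|<q_0$, we have $|\hat a(q)-\hat a(0)|\le\delta^{3/2}|a|_2$. These wavenumbers carry a fraction $(q_0/\pi)^\delta$ of the variance, and $\|\sum a_nV_n\|_2\ge\epsilon|a|_2$. The triangle inequality then yields

$$s\Big|\sum a_n\Big|\le\Big\|\sum a_nV_n\Big\|_2,\qquad s^2=\sigma^2(q_0/\pi)^\delta(1+\delta)^{-2}.$$

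On the segment we may therefore write, exactly in law, $V_n=sZ+W_n$. Here $Z$ is a standard normal variable and $W$ is an independent Gaussian sequence with covariance

$$K(r)=v-\sigma^2\delta D(r),\qquad v=\sigma^2-s^2\lesssim\sigma^2\delta\ln(1/\delta).$$

For $\delta$ below an absolute constant, $s^2\ge\sigma^2/2$.

Let $\varphi_s$ be the centered Gaussian density of variance $s^2$, and $H_0$ the hopping term. The average over $Z$ is an integral over energy, whose contour can be moved off the real axis:

$$F_\ell(E)={\rm Re}\int_{{\rm Im}\,z=\sigma}\varphi_s(z-E)\,\langle{\rm tr}\ln(H_0+W-z)\rangle\,dz. \tag{9}$$

On this line $|\varphi_s(x+i\sigma)|\le e\,\varphi_s(x)$, and all resolvents have norm at most $1/\sigma$. Expand in $W$ to third order. Odd orders average to zero, and Hölder's inequality for traces bounds the remainder by $\sigma^{-4}{\rm tr}\,W^4$. With $G_\ell$ the clean resolvent of the segment,

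$$\frac{\langle{\rm tr}\ln(H_0+W-z)\rangle}\ell=\frac{{\rm tr}\ln(H_0-z)}\ell-\frac1{2\ell}\sum_{n,n'}K(n-n')G_\ell(n,n')^2+O\Big(\frac{v^2}{\sigma^4}\Big). \tag{10}$$

Write $z=-2\cos\kappa$ with ${\rm Im}\,\kappa>0$ and $0<{\rm Re}\,\kappa<\pi$. On the line, ${\rm Im}\,\kappa\gtrsim\sigma$. The infinite clean chain has

$$G(r)=\frac{ie^{i\kappa|r|}}{2\sin\kappa},\qquad w_0(z)=\langle0|\ln(H_0-z)|0\rangle=-i\kappa,$$

so that $w_0''=-\sum_rG(r)^2$ and $\sum_r|r||G(r)|^2\lesssim\sigma^{-4}$. We make four replacements in Eq. (10).

1. The clean determinant is $\sin((\ell+1)\kappa)/\sin\kappa$, so the first term equals $w_0+O(\ell^{-1}\ln(2+1/\sigma))$.
2. By the resolvent identity, $G_\ell$ differs from the restriction of $G$ by two rank-one terms of total Hilbert-Schmidt norm at most $2\sigma^{-2}$. Replacing $G_\ell$ by $G$ costs $O(\ell^{-1/2}\sigma^{-1})$.
3. Replacing $\ell^{-1}\sum_{n,n'}$ by a sum over all $r=n-n'$ costs $O(\ell^{-1}\sigma^{-2})$.
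4. By Eq. (3), replacing $D$ by $D_0$ costs $O(\delta^2\sigma^{-2})$.

Eq. (10) becomes $w_0+\frac v2w_0''+\sigma^2\delta\,w_1+O(\sigma^{-2}\delta^2\ln^2\delta)$, where

$$w_1(z)=-\frac1{8\sin^2\kappa}\sum_{r\in\mathbb Z}D_0(r)e^{2i\kappa|r|}\lesssim\sigma^{-4}.$$

Insert this in Eq. (9) and integrate the $w_0''$ term by parts. By the heat equation, $\varphi_s+\frac v2\varphi_s''$ may be replaced by $\varphi_\sigma$ at a cost $O(v^2/\sigma^4)$. In the $w_1$ term, replacing $\varphi_s$ by $\varphi_\sigma$ costs $O(\delta v/\sigma^4)$. Finally, we use ${\rm Re}\,w_0(x+i0)=\gamma_0(x)$ and Eq. (8).

**Result 1.** *For $1-\alpha$ below an absolute constant, uniformly for bounded $E$ and $\sigma$,*

$$\xi^{-1}=\Gamma_0(E,\sigma)+(1-\alpha)\,\Gamma_1(E,\sigma)+O\big(\sigma^{-2}(1-\alpha)^2\ln^2(1-\alpha)\big), \tag{11}$$

*where*

$$\Gamma_0=\int\varphi_\sigma(x-E)\gamma_0(x)\,dx>0,\qquad\Gamma_1=\sigma^2\,{\rm Re}\int_{{\rm Im}\,z=\sigma}\varphi_\sigma(z-E)w_1(z)\,dz .$$

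Thus $\xi$ tends to the finite value $1/\Gamma_0$ at every energy. For example, at $E=0$ and $\sigma=1$ we have $\Gamma_0>{\rm Prob}(|Z|>5/2)\ln2$, so the limiting $\xi$ is below 120 sites.

Energy derivatives act only on the Gaussian weight in Eq. (9). The same estimates and Eq. (8) then show that $\gamma'\to\Gamma_0'$ and $\gamma''\to\Gamma_0''$ locally uniformly at fixed $\sigma$. Since $\gamma_0$ is even and nondecreasing in $|x|$,

$$\Gamma_0'(E)=\int_0^\infty\gamma_0'(x)[\varphi_\sigma(E-x)-\varphi_\sigma(E+x)]\,dx>0\quad(E>0),\qquad\Gamma_0''(0)>0. \tag{12}$$

We also need the behavior of both coefficients as $\sigma\to0$. Laplace's method, with $\gamma_0(2+y)\simeq\sqrt y$, gives

$$\Gamma_0\simeq\sigma^2\sum_\pm(4\pm2E)^{-3/2}e^{-(2\pm E)^2/2\sigma^2}\qquad(|E|<2). \tag{13}$$

The function $w_1$ grows at most polynomially near the real axis, so $\Gamma_1/\sigma^2$ is the convolution of $\varphi_\sigma$ with the tempered distribution ${\rm Re}\,w_1(x+i0)$. Away from $q=0$, the Fourier series of $D_0$ is the periodic extension of $-\pi/|q|$. On $(-2,2)$ that distribution is therefore the continuous function $\pi/(16k\sin^2k)$, with $2\cos k=|x|$. Hence

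$$\Gamma_1/\sigma^2\to\frac{\pi}{16k\sin^2k}. \tag{14}$$

Eqs. (13) and (14) hold uniformly on compact subsets of the band.

## IV. Uniform Expression for the Localization Length at Weak Disorder

Let $\sigma\to0$ with $E$ in a compact subset of $(-2,2)$. For $\delta\le\sigma^5$, the remainder in Eq. (11) is $o(\sigma^2\delta)$. Eq. (14) then gives $\gamma=\Gamma_0+\gamma_{\rm IK}(1+o(1))$.

It remains to treat $\sigma^5\le\delta\le1/2$, where $\Gamma_0$ is negligible. The difficulty is that $\gamma_{\rm IK}\sim\epsilon^2$ can be much smaller than $\sigma^3$. We therefore expand in the increments of the potential, which have size $\epsilon$.

We write $X=O_*(x)$ if $\|X\|_p\le{\rm const}(p,a)\,\sigma^{-a}x$ for all finite $p$ and all $a>0$. This absorbs logarithms and maxima over polynomially many sites. Events whose probability is below every power of $\sigma$ are discarded, since all quantities below have polynomially bounded moments.

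### A. Expansion in a Local Frame

We use the causal representation $V_n=\epsilon\sum_{j\ge0}c_j\eta_{n-j}$, with independent standard normal $\eta_n$. Here $c(z)=\sum c_jz^j=(1-z)^{-\alpha/2}\tilde c(z)$, and $\tilde c$ is the outer function with

$$|\tilde c(e^{iq})|^2=\big(2\pi\sin(|q|/2)/|q|\big)^\alpha .$$

The logarithm of the right side is continuous and piecewise smooth, so its Fourier coefficients are $O(j^{-2})$. This decay survives convolution and exponentiation, so it holds for $\tilde c$. With $d_j=\nabla c_j$, the binomial series then gives, uniformly in $\alpha$,

$$c_j\lesssim j^{-1/2},\qquad d_j\lesssim j^{-3/2},\qquad\nabla d_j\lesssim j^{-2}. \tag{15}$$

Start a real solution $\psi$ with a uniformly random direction. Average the joint law of the $\eta_n$ and of the directions of $(\psi_{n+1},\psi_n)$ over translations, and take a weak limit point. This gives a stationary process with mean growth rate $\gamma$, in which future $\eta$'s are independent of the past. We denote by $\langle\cdot\rangle_0$ the average conditioned on the past up to site 0.

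By symmetry, take $E\le0$. Define $2\cos k(x)=x-E$ for $|x|$ below a small constant, and keep $k(x)$ constant beyond it. Thus $k(0)=k$. Put

$$\zeta_n(\theta)=\frac{\psi_{n+1}-e^{-i\theta}\psi_n}{\sqrt{\sin\theta}},\qquad U_n=\frac{\overline{\zeta_n(k)}}{\zeta_n(k)},\qquad T=\lfloor\sigma^{1/10}/\epsilon\rfloor .$$

By stationarity, $T\gamma=\langle\ln|\zeta_T(k(V_T))/\zeta_0(k(V_0))|\rangle$. We need this quantity up to $o(\epsilon^2T)$.

On the block $1\le n\le T$, freeze $\kappa=k(V_0)$. Write $\zeta_n=\zeta_n(\kappa)$ and

$$\lambda=e^{-2i\kappa},\qquad p_n=\lambda\frac{\overline{\zeta_{n-1}}}{\zeta_{n-1}},\qquad\omega_n=\frac{V_n-V_0}{2\sin\kappa}.$$

Eq. (3) gives $\omega_n=O_*(\epsilon)$, and $|1-\lambda|$ is bounded below. The Schrödinger equation is exactly

$$\zeta_n/\zeta_{n-1}=e^{i\kappa}[1-i\omega_n(1-p_n)].$$

Its modulus and phase give

$$\ln|\zeta_n/\zeta_{n-1}|={\rm Re}(i\omega_np_n)+\omega_n^2[({\rm Re}\,p_n)^2-{\rm Re}\,p_n]+O_*(\epsilon^3), \tag{16}$$

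$$p_n=p_1\lambda^{n-1}f_{n-1}\exp[-2i\,{\rm Re}\,Y_{n-1}+O_*(\epsilon^2T)], \tag{17}$$

where $f_n=\exp(2i\sum_{j\le n}\omega_j)$ and $Y_n=\sum_{j\le n}\omega_jp_j$.

We first estimate $Y_n$. The conditional means $\mu_n=\langle\nabla\omega_n\rangle_0$ satisfy

$$\mu_n=\frac\epsilon{2\sin\kappa}\sum_{i\ge0}d_{n+i}\eta_{-i}=O_*(\epsilon/n),\qquad\nabla\mu_n=O_*(\epsilon n^{-3/2}). \tag{18}$$

Summation by parts shows that $\sum_{j\le n}\lambda^{j-1}\langle\omega_j\rangle_0=O_*(\epsilon)$, and that $\sum_{j\le N}c_j\lambda^j=c(\lambda)+O((N+1)^{-1/2})$. Hence

$$\sum_{j\le n}\omega_j\lambda^{j-1}=\frac{\epsilon\,c(\lambda)}{2\sin\kappa}\sum_{t=1}^n\eta_t\lambda^{t-1}+O_*(\epsilon).$$

The sequence $p_j\lambda^{1-j}$ has total variation $O_*(\epsilon T)=O_*(\sigma^{1/10})$. One more summation by parts gives

$$Y_n=p_1\frac{\epsilon\,c(\lambda)}{2\sin\kappa}\sum_{t=1}^n\eta_t\lambda^{t-1}+O_*(\sigma^{1/10}\epsilon\sqrt T)=O_*(\epsilon\sqrt T). \tag{19}$$

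Now sum Eq. (16), expanding Eq. (17) to first order in $Y$. We use $i\omega-\omega^2=(e^{2i\omega}-1)/2+O(\omega^3)$ and the identity

$$2\sum{\rm Re}(\omega_np_n)\,{\rm Re}\,Y_{n-1}=({\rm Re}\,Y_T)^2-\sum\omega_n^2({\rm Re}\,p_n)^2 .$$

The result is

$$\ln|\zeta_T/\zeta_0|=({\rm Re}\,Y_T)^2+{\rm Re}\,\frac{p_1}2\sum_{n=1}^T\lambda^{n-1}\nabla f_n+O_*(\epsilon^3T^2).$$

With $\omega_0=0$ and $\nabla f_0=0$, the last sum equals $(1-\lambda)^{-1}[\sum\lambda^{n-1}\nabla^2f_n-\lambda^T\nabla f_T]$. Its boundary term contributes $-{\rm Re}[i\omega_Tp_{T+1}/(1-\lambda)]+O_*(\epsilon^2\sqrt T)$.

On the other hand, $k(V_T)=\kappa-\omega_T+O_*(\epsilon^2)$. The definition of $\zeta$ then gives

$$\ln|\zeta_T(k(V_T))/\zeta_T(\kappa)|={\rm Re}[i\omega_Tp_{T+1}/(1-\lambda)]+O_*(\epsilon^2).$$

The two boundary contributions cancel. Expanding $\nabla^2f_n$, we arrive at

$$T\gamma=\langle({\rm Re}\,Y_T)^2\rangle+{\rm Re}\Big\langle\frac{p_1}{1-\lambda}\sum_{n=1}^T\lambda^{n-1}f_{n-1}(i\nabla\omega_n-\omega_n^2-\omega_{n-1}^2)\Big\rangle+o(\epsilon^2T). \tag{20}$$

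### B. The Oscillating Term

We show that the second term of Eq. (20) is $o(\epsilon^2T)$, by first applying $\langle\cdot\rangle_0$.

In the $\omega^2$ terms, $f_{n-1}$ may be replaced by 1 at a total cost $O_*(\epsilon^3T^2)$. The sequence

$$\langle\omega_n^2\rangle_0=\Big(\sum_{j\le n}\mu_j\Big)^2+\frac{\epsilon^2}{4\sin^2\kappa}\sum_{j<n}c_j^2$$

has total variation $O_*(\epsilon^2)$. Its sum against $\lambda^n$ is therefore $O_*(\epsilon^2)$.

For the other term, Gaussian integration by parts gives

$$\langle f_{n-1}\nabla\omega_n\rangle_0=(\mu_n+2i\chi_n)\langle f_{n-1}\rangle_0,\qquad\chi_n=\frac{\epsilon^2}{4\sin^2\kappa}\sum_{j=1}^{n-1}d_j(c_0+\dots+c_{j-1}).$$

By Eq. (15), $\chi_n$ has total variation $O_*(\epsilon^2)$. The increments of $\langle f_n\rangle_0$ are $O_*(\epsilon)$. So the $\chi_n$ terms also contribute $O_*(\epsilon^2)$.

Split the remaining sum at $J=\lfloor\sigma^{-1/4}\rfloor$. By Eq. (18) and summation by parts, the terms $n>J$ give $O_*(\epsilon J^{-1/2})$. For $n\le J$, replace $\kappa$ by $k$, $\langle f_{n-1}\rangle_0$ by 1, and $p_1$ by $e^{-2ik}U_0$, at a cost $O_*(\epsilon\sigma J)$. What is left is a bounded constant times $\langle U_0A_0\rangle$, where

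$$A_t=\epsilon\sum_{i\ge0}x_i\eta_{t-i},\qquad x_i=\sum_{n=1}^Je^{-2ik(n-1)}d_{n+i},\qquad\sum|x_i|\lesssim J^{1/2}.$$

By stationarity, $\langle U_0A_0\rangle=\langle U_tA_t\rangle$, and $U_t=e^{-2ikt}U_0+O_*(\sigma t)$. Averaging over $1\le t\le\sigma^{-1/2}$ bounds this by $O_*(\epsilon J^{1/2}\sigma^{1/4})$. All contributions are thus $O_*(\epsilon\sigma^{1/8})$, which is negligible against $\epsilon^2T\simeq\epsilon\sigma^{1/10}$.

### C. The Backscattering Term and the Band Center

Write $({\rm Re}\,Y)^2=(|Y|^2+{\rm Re}\,Y^2)/2$. Since $\epsilon^2|c(e^{iq})|^2=\sigma^2S(q)$, Eq. (19) gives

$$\tfrac12\langle|Y_T|^2\rangle=T\gamma_{\rm IK}(1+o(1)).$$

Next, $p_1\lambda^{t-1}=e^{-2ik}U_{t-1}+O_*(\sigma^{1/10})$, and $c$ is uniformly continuous near $e^{-2ik}$ by Eq. (15). Hence

$$\langle Y_T^2\rangle\lesssim\epsilon^2T\,(|\langle U_0^2\rangle|+o(1)).$$

For uncorrelated disorder, $\langle U_0^2\rangle$ produces the band-center anomaly [15]. Here it vanishes, as we now show.

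By Eq. (17), across one block the phase $\bar\zeta/\zeta$ in the local frame is multiplied by $\exp(-2i\sum k(V_n))+O_*(\epsilon\sqrt T)$. Concatenate blocks up to a length $T'\simeq\epsilon^{-7/5}$. The accumulated error is $O_*(\epsilon T'/\sqrt T)=O_*(\sigma^{1/20})$. By stationarity,

$$\langle U_0^2\rangle=\Big\langle U_0^2\exp\Big(-4i\sum_{n=1}^{T'}k(V_n)\Big)\Big\rangle+o(1). \tag{21}$$

Shift $V$ by a tent function $h$ supported on $[1,T']$, with $\sum h_n=(\pi/2)\sin k$. This reverses the sign of the exponential, up to $O_*(\sigma)$. The shift affects only the $\eta_t$ with $t\ge1$, so it leaves $U_0$ unchanged. For $\alpha\ge1/2$, Eq. (4) gives

$$\|h\|_*^2\lesssim\epsilon^{-2}T'^{-1-\alpha}\lesssim\epsilon^{1/10},$$

so the law changes by $o(1)$ in total variation. The right side of Eq. (21) thus equals its own negative up to $o(1)$, and $\langle U_0^2\rangle\to0$. This gives $\gamma=\gamma_{\rm IK}(1+o(1))$ for $\sigma^5\le\delta\le1/2$. We now combine the two ranges of $\delta$ and use Eq. (13).

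**Result 2.** *As $\sigma\to0$, uniformly for $1/2\le\alpha<1$ and for $E$ in compact subsets of $(-2,2)$,*

$$\xi^{-1}=\sigma^2\Big[\frac{1-\alpha}{8\sin^2k}\Big(\frac\pi{2k}\Big)^\alpha+\sum_\pm\frac{e^{-(2\pm E)^2/2\sigma^2}}{(4\pm2E)^{3/2}}\Big](1+o(1)). \tag{22}$$

*In particular, at the band center,*

$$\xi^{-1}=\frac{\sigma^2}8\big(1-\alpha+2e^{-2/\sigma^2}\big)(1+o(1)).$$

The law $\xi\propto(1-\alpha)^{-1}$ holds precisely while the first term dominates. For $E=0$ and $\sigma=0.1$, the crossover scale is $1-\alpha\approx2e^{-200}$. This explains why the weak-disorder data of Ref. [5] show no saturation.

## V. Fluctuations of the Landauer Conductance

Attach ideal leads and take $|E|<2$. The dimensionless conductance is $g_L=4/(2+\|\tilde M_L\|_{\rm HS}^2)$, where $\tilde M_L$ is $M_L$ in the plane-wave basis. Thus $-\frac12\ln g_L$ differs from $\ln\|M_L\|$ by a bounded amount. In this section $\alpha$, $\sigma$ and $E$ are fixed, and constants may depend on them.

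Choose $m\ge1$ with $m\delta<1$. In terms of the Hermite polynomials ${\rm He}_i$, define

$$R_L=X_L-\sum_{i=0}^m\frac{(-\sigma)^i\gamma^{(i)}(E)}{i!}\sum_{n=1}^L{\rm He}_i(V_n/\sigma).$$

We show that $R_L$ is small. Since $\sigma^i\langle{\rm He}_i((V_n+t)/\sigma)\rangle=t^i$, Eqs. (6) and (8) give

$$\langle R_\ell\,{:}B^i{:}\rangle=(-1)^i\big(F_\ell^{(i)}-\ell\gamma^{(i)}\big)\lesssim\ell^{i\delta/2}\qquad(0\le i\le m). \tag{23}$$

Consider $P=\sum_{n=1}^\ell a_nV_n$ and $P'=\sum_{n=1}^\ell a'_nV_{j\ell+n}$, with $j\ge4$. We claim that

$$\langle PP'\rangle=\sigma^2b\,(j\ell)^{-\delta}\sum a_n\sum a'_n+O(j^{-1-\delta})\|P\|_2\|P'\|_2. \tag{24}$$

The $O(r^{-2})$ term of Eq. (2) contributes $\lesssim j^{-2}\ell^{-1}|a|_2|a'|_2$, and $|a|_2\le\|P\|_2/\epsilon$. In the main term, expand $(j\ell+n'-n)^{-\delta}$ in powers of $(n'-n)/j\ell$. Apply Eq. (4) to $(n/\ell)^p$, continued linearly to zero on $[\ell,2\ell]$. This gives $\sum a_n(n/\ell)^p\lesssim(p+1)\ell^{\delta/2}\|P\|_2$. The term of order $p$ is therefore $\lesssim j^{-\delta}(2/j)^p(p+1)^2\|P\|_2\|P'\|_2$, and summing over $p\ge1$ proves Eq. (24).

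In other words, the cross-covariance operator of the two blocks is $\sigma^2b(j\ell)^{-\delta}B\otimes B$ plus an operator of norm $O(j^{-1-\delta})$. By Eq. (5), its full norm is at most $\min\{1,O(j^{-\delta})\}$. On the $i$th Wiener chaos, the cross-covariance acts as the $i$th tensor power of this operator [14].

Let $R_\ell^{[j]}$ be $R_\ell$ translated by $j\ell$. The chaoses with $i>m$ contribute $O(j^{-(m+1)\delta})\|R_\ell\|_2^2$ to $\langle R_\ell R_\ell^{[j]}\rangle$. For $i\le m$, the rank-one part contributes $(\sigma^2b)^i(j\ell)^{-i\delta}\langle R_\ell\,{:}B^i{:}\rangle^2/i!$, which is $O(1)$ by Eq. (23). The rest contributes $O(j^{-1-\delta})\|R_\ell\|_2^2$. Hence

$$\langle R_\ell R_\ell^{[j]}\rangle\lesssim1+(1+j)^{-\beta}\|R_\ell\|_2^2,\qquad\beta=\min\{1+\delta,(m+1)\delta\}.$$

For $j<4$, this bound is just the Cauchy-Schwarz inequality.

Cut $L$ sites into $N$ blocks of length $\ell=\lfloor L/N\rfloor$ and fewer than $N$ single sites. By Eq. (7),

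$$\|R_L\|_2\lesssim N+\Big(N\sum_{j=1}^Nj^{-\beta}\Big)^{1/2}\|R_\ell\|_2 .$$

Take any $\theta>\max\{1/2,\,1-(m+1)\delta/2\}$. For a large fixed $N$, the coefficient of $\|R_\ell\|_2$, including the constant, is below $N^\theta/2$. Induction on $L$ then gives $\|R_L\|_2\lesssim L^\theta$. We may choose $\theta<1-m\delta/2$.

We now use the theorem of Dobrushin, Major and Taqqu [16]. If $C(r)\sim br^{-\delta}$ and $m\delta<1$, then $L^{m\delta/2-1}\sum_{n\le L}{\rm He}_m(V_n/\sigma)$ converges in law to a Hermite variable of order $m$, with variance $2\,m!\,b^m/[(1-m\delta)(2-m\delta)]$. This variable is Gaussian for $m=1$. For $m=2$ it has the non-Gaussian Rosenblatt distribution.

**Result 3.** *Let $0<\alpha<1$, $\sigma>0$ and $|E|<2$. Let $m\ge1$ be the order of the first nonvanishing derivative of $\gamma$ at $E$, and suppose $m\delta<1$. Then*

$$\frac{-\frac12\ln g_L-L/\xi}{L^{1-m\delta/2}}$$

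*converges in law to a multiple of the Hermite variable of order $m$. Its variance converges to*

$$\frac{2\sigma^{2m}b^m\,\gamma^{(m)}(E)^2}{m!\,(1-m\delta)(2-m\delta)}. \tag{25}$$

Since $\gamma$ is entire and not constant, $m=1$ at all but finitely many energies in the band. There $\ln g_L$ is asymptotically Gaussian, but with variance proportional to $L^{1+\alpha}$ instead of $L$. Single-parameter scaling therefore fails for every $0<\alpha<1$.

At the band center, $\gamma'(0)=0$ by symmetry. By Eq. (12), $\gamma''(0)>0$ for every $\sigma$ once $\alpha$ is close enough to 1. Then $\ln g_L$ has Rosenblatt fluctuations of order $L^\alpha$, and the conductance is not log-normal.

## VI. Finite-Size Scaling and Critical Behavior

### A. The Scaling Limit

Fix $\sigma$ and $E$, and let $\delta\to0$ and $L\to\infty$ together. For a fixed $\ell$, the potential on $\ell$ sites tends to a Gaussian constant, and the transfer matrix of a constant potential $x$ grows at the rate $\gamma_0(x-E)$. Hence

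$$\lim_{\ell\to\infty}\lim_{\delta\to0}\ \ell^{-1}\Big\langle\Big|\ln\|M_\ell\|-\sum_{n\le\ell}\gamma_0(V_n-E)\Big|\Big\rangle=0 .$$

By submultiplicativity, the positive part of

$$L^{-1}\Big[\ln\|M_L\|-\sum_{n\le L}\gamma_0(V_n-E)\Big]$$

tends to zero in mean. The average of this quantity is at least $\gamma-\Gamma_0$, which tends to zero by Result 1. So its negative part tends to zero in mean as well.

Suppose now that $\delta\ln L\to\tau$, and let $\bar V=L^{-1}\sum_{n\le L}V_n$. By Eq. (2), $C(r)\to e^{-\tau}$ whenever $r$ is a finite fraction of $L$. For two sites chosen uniformly in the sample, $(\bar V,V_n,V_{n'})$ therefore converges in law to $(y,y+y_1,y+y_2)$. Here $y,y_1,y_2$ are independent centered Gaussians, $y$ has variance $\sigma^2e^{-\tau}$, and the other two have variance $\sigma^2(1-e^{-\tau})$. Expanding the square then shows that

$$L^{-1}\sum_{n\le L}\gamma_0(V_n-E)-\Gamma_0\big(E-\bar V,\sigma\sqrt{1-e^{-\tau}}\big)\to0$$

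in mean square, where $\Gamma_0(x,0)=\gamma_0(x)$.

**Result 4.** *Let $\sigma>0$ and $|E|<2$. If $\alpha\to1^-$ and $L\to\infty$ with $(1-\alpha)\ln L\to\tau\in[0,\infty]$, then*

$$-\frac{\ln g_L}{2L}\ \longrightarrow\ \Gamma_0\big(E-\sigma e^{-\tau/2}Z,\ \sigma\sqrt{1-e^{-\tau}}\big) \tag{26}$$

*in law, where $Z$ is a standard normal variable.*

### B. What Diverges at $\alpha=1$?

The limit in Eq. (26) is random for every finite $\tau$. The decay rate of a single sample approaches $1/\xi$ only when $\ln L\gg(1-\alpha)^{-1}$. The self-averaging length thus diverges exponentially in $1/(1-\alpha)$, while $\xi$ stays bounded.

Ref. [5] correctly attributes the first term of Eq. (22) to short-scale noise, which vanishes as $\alpha\to1^-$. The variance of the potential does not vanish, however. It moves to long wavelengths, and on a finite fraction of the chain it pushes the local band away from $E$. Tunneling through those stretches produces $\Gamma_0$. At $\tau=0$, a sample has a vanishing decay rate when $|E-\sigma Z|\le2$ and is a tunnel barrier otherwise. Very long samples contain stretches of both kinds.

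## VII. Summary and Conclusions

We studied the stationary de Moura-Lyra model as $\alpha\to1^-$, keeping the disorder strength arbitrary wherever possible. There are three conclusions.

1. The localization length does not diverge at $\alpha=1$ for any $\sigma>0$. Its limit and first correction are given by Eq. (11).
2. At weak disorder, Eq. (22) holds uniformly up to $\alpha=1$, including at the band center. It proves the power law of Ref. [5] as an intermediate regime and shows where that regime ends.
3. The critical feature of $\alpha=1$ is the loss of self-averaging. It is described by the anomalous fluctuations of Eq. (25) and by the scaling law of Eq. (26).

We have not treated the non-stationary range $\alpha>1$, or corrections due to a finite parent ring. The Rosenblatt law holds for any $\alpha>1/2$ with $\gamma''(0)\ne0$, but we have verified that condition only near $\alpha=1$. The distribution of the band-center conductance for $\alpha\le1/2$ remains open.
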